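# The phase diagram of the BMN matrix model with all vacua included

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the canonical ensemble of the BMN matrix model without restricting it to a chosen vacuum. For every mass parameter $\mu>0$ we prove that $\ln Z$ is at least of order $N^2$ once $T>T_*=\mu/[12\ln(2+\sqrt3)]\simeq0.0633\,\mu$. This line lies below the perturbative, Padé, lattice and supergravity transition curves. In the Gaussian limit $\mu\to\infty$ the bound is sharp. There the transition is continuous, with $\ln Z/N^2\simeq1.65\,(T/T_*-1)^{5/2}$, and leads to a five-brane phase whose distribution of fuzzy spheres near $T_*$ we find in closed form. A separate Myers transition survives in this limit at infinite $N$, between $0.088\,\mu$ and $0.099\,\mu$.

## 1 Introduction

The BMN matrix model [1] has one supersymmetric vacuum for each partition of $N$, the parts being the sizes of concentric fuzzy spheres. All of them contribute to the thermal partition function. Asano, Filev, Kováčik and O'Connor [2] mapped the phase diagram on the lattice, mostly at $N=8$. They found a Myers transition to fuzzy spheres as well as a transition in the Polyakov loop, and approximated the phase boundary by a Padé curve. They gave evidence for a five-brane phase at small $\mu$, and suspected that at large $\mu$ the Myers transition is a finite $N$ effect.

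Most other work concerns the trivial vacuum. Its deconfinement temperature is $\mu/(12\ln3)\simeq0.0759\,\mu$ at large $\mu$ [3], and the leading correction raises it [4]. At small $\mu$ supergravity gave $0.106\,\mu$ [5], which Santos has recently revised to $\mu/4\pi\simeq0.0796\,\mu$, leaving other branches open [6]. Later simulations cover a wide range of couplings [7]. Vacua with spheres of a single size deconfine slightly earlier, though not below $0.0738\,\mu$ [3, 8]. Kawahara, Nishimura and Yoshida [8] compared their free energies at large $\mu$ and found fuzzy sphere phases.

We allow all partitions and find that the equilibrium phase boundary lies below all of these curves, for two reasons. First, spheres of neighbouring sizes are connected by light modes, so a mixture deconfines before its constituents would. Second, one very large sphere can absorb most of $N$, which leaves the rest of the matrix weakly coupled at any $\mu$.

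The temperature that emerges,
$$T_*=\frac{\mu}{12\ln(2+\sqrt3)},\tag{1.1}$$
is the Hagedorn temperature of free $\mathcal N=4$ Yang–Mills theory [9] on a three-sphere of radius $6/\mu$. It is known to appear at weak coupling in special BMN vacua constructed to reproduce that theory [10]. Our results concern its role in the full ensemble and at finite coupling. The use of a sub-block with a smaller 't Hooft coupling is familiar from partial deconfinement [11]. Black holes dressed by large spheres were proposed for the BMN index in [12].

We establish the following.

- For every $\mu>0$, the equilibrium deconfinement temperature in the 't Hooft limit satisfies $T_d(\mu)\le T_*$. The proof is variational and uses the full interacting Hamiltonian.
- In the Gaussian limit $T_d=T_*$, and $\ln Z$ is of order $\sqrt N$ for $T<T_*$.
- The Gaussian transition is continuous, with exponent $5/2$ and an explicit amplitude. Above it the dominant vacua are five-brane vacua.
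- The Gaussian model has a Myers transition at infinite $N$, with $0.088<T_M/\mu<0.099$.

Section 2 sets up the model and diagonalises the coupling between spheres. Section 3 derives the variational principles, and Section 4 defines the observables. Section 5 obtains the phase diagram, and Section 6 discusses what remains open.

## 2 The BMN Model

As in [2], $\mu$ and $T$ are given in units of the 't Hooft coupling. We use gauge group $U(N)$, whose partition function differs from that of $SU(N)$ by an $N$-independent factor. Measuring energy in units of $\mu$, set
$$g^2=\frac1{N\mu^3},\qquad \beta=\frac\mu T,\qquad q=e^{-\beta/12},\qquad Z_N=\operatorname{Tr}_{\rm singlets}e^{-\beta H}.$$

Let $x^i$ be the nine canonically normalised Hermitian matrices, $p^i$ their momenta and $\psi$ the fermions. The sixteen Hermitian supercharges have the form [13]
$$Q_\alpha=(\gamma\psi)_\alpha\cdot p+\psi\cdot B_\alpha(x),\qquad \sum_\alpha Q_\alpha^2=16H\ \text{ on singlets}.\tag{2.1}$$
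The dot includes the matrix trace, and $B_\alpha$ is a combination of $x^i$ and $ig[x^i,x^j]$ with fixed numerical coefficients. It vanishes at the vacua $x_0$, where three matrices equal $-J^r/3g$ and the other six are zero. If the $SU(2)$ representation $J^r$ contains $N_m$ blocks of dimension $m$, then $\sum mN_m=N$ and the unbroken group is $G=\prod U(N_m)$.

The quadratic Hamiltonian $H_0$ about a vacuum has vanishing zero-point energy and the following spectrum [13, 8]. Modes joining blocks of sizes $m$ and $n$ are bifundamentals of $U(N_m)\times U(N_n)$. They are labelled by
$$d\in m\otimes n=\{|m-n|+1,\ |m-n|+3,\dots,m+n-1\},$$
and on them $\mathcal L^2=\sum_r(\operatorname{ad}J^r)^2$ equals $(d^2-1)/4$. For $j=-2,\dots,2$ there are $\binom4{2+j}(d+j)$ oscillators of frequency $(2d+j)/12$, bosonic for even $j$ and fermionic for odd $j$. The entry $d=1$, $j=-2$, of formal multiplicity $-1$, is absent.

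Summing over $j$, the single-letter partition function is $z_{mn}=\delta_{mn}+W_{mn}$, where
$$W_{mn}=\sum_{d\in m\otimes n}w_d,\qquad w_d(q)=q^{2d-2}(1+q)^3\,[\,d-2+(d+2)q\,].\tag{2.2}$$
The Gaussian limit is $\mu\to\infty$ at fixed $N$ and $\beta$. Its partition function is
$$Z^{\rm G}_N=\sum_{\{N_m\}}\int\prod_m dU_m\,\exp\sum_{k\ge1}\frac1k\sum_{m,n}z_{mn}(q_k)\operatorname{tr}U_m^k\operatorname{tr}U_n^{-k},\qquad q_k=-(-q)^k.\tag{2.3}$$

Since $W$ is built from $SU(2)$ fusion rules, the sine transform diagonalises it:
$$\sum_nW_{mn}\sin n\theta=\widehat W(\theta)\sin m\theta,\qquad \widehat W(\theta)=\sum_dw_d\frac{\sin d\theta}{\sin\theta}.$$
Put $D=1-2q^2\cos\theta+q^4$. The identity $\sum_d q^{2d-2}\sin d\theta/\sin\theta=1/D$ and its derivative give
$$\widehat W(\theta)=(1+q)^3(1-q)\frac{(1+q)^2(1+q^2)-2D}{D^2},\qquad \widehat W(0)=\frac{(1+q)(4q-1-q^2)}{(1-q)^3}.\tag{2.4}$$
Because $w_d>0$ for $d\ge2$,
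$$\widehat W(0)-\widehat W(\theta)\ge2w_2(1-\cos\theta).\tag{2.5}$$

The top of the spectrum, $\widehat W(0)$, changes sign at $q_*=2-\sqrt3$, that is, at $T_*$. Let $t=T/T_*-1$. Using $(1-q_*)^2=2q_*$ and $(1+q_*)^2=6q_*$, we find
$$\widehat W(\theta)=3\ln(2+\sqrt3)\,t-b\,\theta^2+O(t^2+\theta^4),\qquad b=\frac1{2\sqrt3}.\tag{2.6}$$
All letters have non-negative multiplicity, so we also have
$$\|z(\pm q)\|\le\hat z(q):=1+\widehat W(0)=\frac{2q^2(3-q)}{(1-q)^3}.\tag{2.7}$$

## 3 Variational Formulation

### 3.1 The Gaussian limit

Let $\sigma_m$ be the eigenvalue measure of $U_m$, normalised to mass $\nu_m=N_m/N$, and let $u_{m,k}=\int e^{ik\alpha}d\sigma_m$. Define
$$F[\sigma]=\sum_{k\ge1}\frac1k\sum_{m,n}W_{mn}(q_k)\,u_{m,k}\bar u_{n,k}=\sum_{m,n}\sum_{d\in m\otimes n}\iint h_d(\alpha-\alpha')\,d\sigma_m\,d\sigma_n,\tag{3.1}$$
where $h_d(\alpha)=\sum_kw_d(q_k)\cos(k\alpha)/k$. Then
$$f_{\rm G}:=\lim_{N\to\infty}\frac{\ln Z_N^{\rm G}}{N^2}=\max\Big\{F[\sigma]:\ \sum_m m\nu_m\le1\Big\}.\tag{3.2}$$

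To see this, separate the Haar term $\ln|2\sin(\alpha/2)|$ from $h_1$. The remaining pair potentials $v_{mn}$ are continuous. They obey $\sum_n\sup|v_{mn}|\le C$ uniformly in $m$, because $h_d$ decays exponentially in $d$ and each $d$ occurs for at most $d$ values of $n$. There are at most $N/L$ blocks larger than $L$, so dropping them changes the logarithm of any term of (2.3) by at most $2CN^2/L$.

For the finitely many sizes that remain we use the theorem of Hiai and Petz [14]: the eigenvalue distribution of an $n\times n$ Haar unitary obeys a large deviation principle with speed $n^2$ and rate $\sum_k|u_k|^2/k$. Laplace's method then gives $F$. The number of partitions is only $e^{O(\sqrt N)}$, and $L\to\infty$ yields (3.2). The maximum is attained because $F$ is upper semicontinuous on a compact set.

We will also use a consequence of the Gross–Witten–Wadia solution [15]. A probability measure with $|u_1|=(1+s)/2$ and $s\ge0$ satisfies
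$$\sum_{k\ge2}\frac{|u_k|^2}k\ \ge\ -\frac12\ln(1-s)-\frac s2-\frac{s^2}4\ \ge\ \frac{s^3}6+\frac{s^4}8.\tag{3.3}$$
Their gapped density saturates the first inequality.

### 3.2 Finite coupling

Fix $\beta$ and masses $\nu_1,\dots,\nu_L$ with $\sum m\nu_m=1$. Let $F_\nu$ be the maximum of $F$ at these masses.

**Proposition.** There are $c,C>0$, depending only on $\beta$ and $L$, such that for all $\mu>0$ and $0<\eta<\min(1,c\mu^3)$,
$$\liminf_{N\to\infty}\frac{\ln Z_N}{N^2}\ \ge\ \eta^2\Big(F_\nu-C\sqrt{\eta/\mu^3}\Big).\tag{3.4}$$

The proof constructs a trial state for the Gibbs inequality $\ln Z_N\ge S-\beta\langle H\rangle$. Below, $C$ depends only on $\beta$ and $L$, whereas $O(\cdot)$ may also depend on $\eta$ and $\mu$. We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms and $\|\cdot\|$ for operator norms, with $\|y\|=\max_i\|y^i\|$.

**The background.** Take $N_m=\lfloor\eta\nu_mN\rfloor$ blocks of each size $m\le L$. Their total dimension is $M\simeq\eta N$, so $g^2M\to\eta/\mu^3$. Add one spectator block of size $N'=N-M$. Matrices then split into an active $M\times M$ part, a mixed part and a spectator part. Mixed modes have $d=N'+O(1)$ and frequency $N'/6+O(1)$.

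Let $T_a$ be an orthonormal basis of broken generators on which $\mathcal L^2$ is diagonal. Call $T_a$ *inner* if it lies in the active part and *outer* if it lies in the other two. The spectrum of $\mathcal L^2$ gives
$$\sum_{\rm inner}\mathcal L_a^{-2}\le\tfrac43M^2,\qquad \sum_{\rm outer}\mathcal L_a^{-2}=\sum_{l=1}^{N'-1}\frac{2l+1}{l(l+1)}+O(1)=O(\ln N).\tag{3.5}$$
We will use the Casimir bounds $\sum_a(\operatorname{ad}T_a)^2\le2N$ and $\sum_{\rm inner}(\operatorname{ad}T_a)^2\le2M$, together with $|\operatorname{ad}\zeta|^2\le2n|\zeta|^2$ on $n\times n$ matrices.

**The Gauss law.** For a broken generator $\zeta$ put $A_x\zeta=i[\zeta,x]$. Let $\Pi$ project onto the range of $A_{x_0}$. Write $x=x_0+y$ with $\Pi y=0$, or equivalently $\sum_i[x_0^i,y^i]=0$. We have $A_{x_0}^TA_{x_0}=\mathcal L^2/9g^2$ and $\mathcal L^2\ge3/4$. Hence $\Pi A_x$ is invertible when $g\|y\|$ is below a small numerical constant, and
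$$K:=\big((\Pi A_x)^T\big)^{-1}\quad\text{obeys}\quad |K\zeta|\le Cg\,|\mathcal L^{-1}\zeta|,\qquad\|KA_y^T\|\le C.\tag{3.6}$$

This region has no Gribov copies. Suppose $U(x_0+y)=(x_0+y')U$, and write $U=U_0+U_1$, where $U_0$ is the orthogonal projection of $U$ onto the commutant of $x_0$. Then $[U_1,x_0]=y'U-Uy$. The gauge condition makes $y'U_0-U_0y$ orthogonal to the left side, so
$$\frac{|U_1|}{2\sqrt3\,g}\le|[U_1,x_0]|\le\sqrt3\,(\|y\|+\|y'\|)\,|U_1|.$$
Thus $U_1=0$ and $U\in G$.

A $G$-invariant wave function $\phi(y)$ supported in this region therefore defines a $U(N)$ singlet of the same norm. On the slice this singlet is proportional to $\Delta^{-1/2}\phi$, where $\Delta=|\det\Pi A_x|$. The Gauss law fixes the momentum along the orbit to be $K(\mathcal S-A_y^Tp)$, where $p$ is now the momentum along the slice and $\mathcal S_a$ is the fermionic gauge generator. So the supercharges act on $\phi$ exactly as $Q^0_\alpha+\delta Q_\alpha$, with $Q^0$ independent of $g$ and
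$$\delta Q=\psi\cdot B^{(2)}(y)+\tfrac i2\,\gamma\psi\cdot(1-KA_y^T)\nabla\ln\Delta-\gamma\psi\cdot KA_y^Tp+\gamma\psi\cdot K\mathcal S.\tag{3.7}$$
Here $B^{(2)}$ is the commutator part of $B$. Sending $g\to0$ at fixed $N$ in (2.1) gives $\sum_\alpha(Q_\alpha^0)^2=16H_0$ on $G$-singlets.

**The trial state.** Let $\rho$ be the $G$-singlet Gibbs state of the active oscillators, with all other oscillators in their ground state. Put $E_0=\operatorname{Tr}\rho H_0$. By Section 3.1,
$$S(\rho)-\beta E_0=M^2F_\nu+o(N^2).\tag{3.8}$$
Since $\operatorname{Tr}\rho\,e^{\beta H_0/2}\le e^{CM^2}$, we also have $E_0\le CM^2$ and $\operatorname{Tr}\rho H_0^2\le CM^4$.

The singlet projector is an integral over $U\in G$. It expresses $\rho$ as an average of unit-trace operators $\rho_U$, proportional to $Ue^{-\beta H_0}$ on the active modes. The weights are positive, because the one-particle eigenvalues of $U$ occur in conjugate pairs. For active bosons of frequency $\omega$ the kernel of $\rho_U$ is proportional to
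$$\exp\Big[-\frac{\omega}{2\sinh\beta\omega}\big((|y|^2+|y'|^2)\cosh\beta\omega-2y\cdot Uy'\big)\Big].$$
The following properties hold uniformly in $U$.

1. The distribution of $y$ is a centred Gaussian with covariance $\Xi\le\coth(\beta\omega/2)/2\omega\le C/d$.
2. At $y=y'$, the derivatives $\nabla_y$, $\nabla_{y'}$ and $\nabla_y\nabla_{y'}$ multiply the kernel by $-\Omega y$, $-\Omega'y$ and $(\Omega y)(\Omega'y)^T+\Gamma$. On active modes $\Omega,\Omega',\Gamma$ have norm at most $C$. On the others $\Omega=\Omega'=\omega$ and $\Gamma=0$.
3. The fermions obey Wick's theorem, with a two-point matrix of norm at most $C$.
4. The operator $\rho_U$ is invariant under the $SU(2)$ that combines rotations with conjugation by $J^r$. The broken generators contain no singlet of this group, so every covariant expectation value with one free index $a$ vanishes.

**The cutoff.** Suppose a centred Gaussian Hermitian matrix $X$ of size $n$ has $\operatorname{Var}(v^\dagger Xv)\le\tau^2$ for all unit vectors $v$. A union bound over a $\frac14$-net of at most $9^{2n}$ vectors gives $\Pr(\|X\|>8\tau\sqrt n)\le e^{-n}$.

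For the active part $\tau\le C$, and for the mixed part $\tau^2=O(1/N)$. For the spectator, Schur's lemma bounds the squared component of $vv^\dagger$ in multiplet $d$ by $d/N'$. These squared components sum to at most one, so splitting the sum at $d=\sqrt{N'}$ gives $\tau^2=O(N^{-1/2})$. For large $N$, therefore, $\|y\|\le C_1\sqrt M$ except with probability $O(e^{-M})$, where $C_1$ depends only on $\beta$ and $L$.

Let $\chi(y)$ fall linearly from 1 to 0 as $\|y\|$ goes from $C_1\sqrt M$ to $C_1\sqrt M+1$. For small $c$ its support lies in the region where (3.6) holds. Our trial state is the singlet state defined by $\chi\rho\chi$, normalised.

The cutoff does not affect the entropy at the order we need. By the min-max principle, the eigenvalues $\tilde\lambda_i$ of $\chi\rho\chi$ and $\lambda_i$ of $\rho$ obey $\tilde\lambda_i\le\lambda_i$, and $\delta=\sum(\lambda_i-\tilde\lambda_i)=O(e^{-M})$. Hence
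$$-\sum\tilde\lambda_i\ln\tilde\lambda_i\ge-\sum\tilde\lambda_i\ln\lambda_i\ge S(\rho)-\Big(\delta\sum\lambda_i\ln^2\lambda_i\Big)^{1/2}=S(\rho)-o(1).\tag{3.9}$$

**The energy.** We claim that
$$|\chi\,\delta Q\,\rho^{1/2}|^2\le Cg^2M^3+O(N\ln N).\tag{3.10}$$
By the triangle inequality it suffices to treat the four terms of (3.7) separately.

*First term.* Its square is at most $Cg^2\|y\|^2|y|^2$, and property 1 gives $\langle|y|^2\rangle\le CM^2+O(N)$.

*Second term.* Differentiating the determinant gives $\nabla\ln\Delta=-(1-\Pi)\sum_ai[T_a,KT_a]$. By the Casimir bounds,
$$|\nabla\ln\Delta|^2\le CM\sum_{\rm inner}|KT_a|^2+CN\sum_{\rm outer}|KT_a|^2 .$$
Now use (3.5) and (3.6).

*Third term.* By properties 2 and 3, its contribution is bounded by the average of
$$C\chi^2\big(|KA_y^T|^2+|KA_y^T\Omega y|^2+|KA_y^T\Omega'y|^2\big).$$
The first piece is at most $CM|K|^2$, which is controlled by (3.5) and (3.6). The other two are alike, and
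$$|KA_y^T\Omega y|^2\le Cg^2\sum_a\mathcal L_a^{-2}\big(\Omega y\cdot i[T_a,y]\big)^2.$$
Each quadratic form has mean zero by property 4, and variance at most $2\|\Omega\Xi\Omega^T\|\,\|\Xi\|\,|\operatorname{ad}T_a|^2$. For outer $a$ this is $O(N^2)$, giving $O(N\ln N)$ in total. For inner $a$ the active modes contribute at most $CM$ to the variance, and the spectator modes contribute nothing. On mixed modes we may subtract $N'/6$ from $\Omega$, because $y\cdot i[T_a,y]=0$, and their contribution is then $O(1/N)$. The inner generators thus give $Cg^2M^3$.

*Fourth term.* Absorb $\gamma$ into $K$ and consider, at fixed $y$, an operator $\mathcal O=\sum K_{Aa}\psi_A(\psi^TY_a\psi)$ with $Y_a$ antisymmetric. Suppose that
$$\langle\psi^TY_a\psi\rangle=0,\qquad\Big|\sum_a\zeta_aY_a\Big|^2\le\Lambda|\zeta|^2,\qquad\Big\|\sum_aY_aY_a^\dagger\Big\|\le\Lambda .$$
Then $|\langle\mathcal O^\dagger\mathcal O\rangle|\le C\Lambda|K|^2$. Indeed, Wick contractions with three lines between the two factors are bounded by $C\sum_A|\sum_aK_{Aa}Y_a|^2$. Those with one line involve vectors $\sum_aY_ak_a$ with $\sum|k_a|^2\le C|K|^2$, and the last hypothesis bounds these.

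We split $\gamma\psi\cdot K\mathcal S$ into three such operators. The first hypothesis holds for each by property 4.

- For outer $a$, we have $\Lambda=CN$ and $|K|^2=O(g^2\ln N)$.
- For inner $a$ and active fermions in $\mathcal S_a$, we have $\Lambda=CM$ and $|K|^2\le Cg^2M^2$.
- For inner $a$ and mixed fermions, $\mathcal S_a$ acts on their ground state and may be replaced by its pair-creating part. This has $\Lambda=O(1/N)$, as follows.

The mixed mass matrix is $\mathcal M+O(1)$, where $\mathcal M$ omits the active part of $J^r$ and so commutes with inner generators. Its eigenvalues are $\pm N'/6+O(1)$, so the projectors on positive and negative frequencies are $P_\pm=\frac12(1\pm6\mathcal M/N')+O(1/N)$. The pair-creating part is proportional to $P_-(\operatorname{ad}T_a)P_+$. Commuting the leading part of $P_+$ to the left and using $P_-P_+=0$ leaves two terms, each with a factor of norm $O(1/N)$. The Casimir bounds then give $\Lambda=O(1/N)$. This proves (3.10).

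Finally $\|[Q,\chi]\|\le C$, since $|\nabla\chi|\le1$. By (2.1), the energy of the trial state is at most
$$(1-\delta)^{-1}\Big(\sqrt{E_0}+\sqrt{Cg^2M^3+O(N\ln N)}\Big)^2\le E_0+CM^2\sqrt{g^2M}+o(N^2).$$
Together with (3.8) and (3.9) this proves (3.4). $\square$

## 4 Observables

The Polyakov loop of a single vacuum does not decide which vacuum is preferred. We therefore use the free energy criterion for deconfinement:
$$f(\mu,T)=\liminf_{N\to\infty}\frac{\ln Z_N}{N^2},\qquad T_d(\mu)=\inf\{T:\ f(\mu,T)>0\}.\tag{4.1}$$

In the Gaussian limit we characterise a phase by the maximisers of (3.2). The Myers observable of [2] is $\frac i{3N}\epsilon_{rst}\operatorname{Tr}X^rX^sX^t$, with $X^r=-\mu J^r/3$ in a vacuum. On a maximiser it takes the value
$${\rm Myers}=\frac{\mu^3}{324}\sum_m m\nu_m\,(m^2-1).\tag{4.2}$$
Let $T_M$ be the supremum of the temperatures at which (4.2) is non-zero on some maximiser. Following [16], a five-brane vacuum has bounded block sizes and multiplicities of order $N$. The largest block size is the number of five-branes.

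## 5 Results and Phase Diagram

### 5.1 The confined phase

Let $q<q_*$. In any vacuum the singlets are spanned by products of traces of closed words in the oscillators. Treating all letters as bosonic and ignoring trace relations can only overcount. Pólya counting, as in [9], then bounds each term of (2.3) by $\prod_k\det(1-z(q^k))^{-1}$, where the determinant runs over the block sizes present.

There are at most $\sqrt{2N}$ distinct sizes, and $\hat z(q)<1$. By (2.7), each term lies between $1$ and $\big[\prod_k(1-\hat z(q^k))\big]^{-\sqrt{2N}}$. The logarithm of the number of partitions is asymptotic to $\pi\sqrt{2N/3}$. Hence
$$\ln Z_N^{\rm G}=\Theta(\sqrt N)\qquad(T<T_*).\tag{5.1}$$

### 5.2 The deconfinement transition

Let $\xi=4.4934\ldots$ be the first positive root of $\tan\xi=\xi$. We show that, as $t\to0^+$,
$$f_{\rm G}=\frac{\sqrt3}{8\xi^3}\Big[6\sqrt3\,\ln(2+\sqrt3)\,t\Big]^{5/2}(1+o(1))\simeq1.65\,t^{5/2}.\tag{5.2}$$
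Set $\varepsilon=\widehat W(0)$ and $\kappa=\sqrt{\varepsilon/b}$. Write $r\cdot Wr=\varepsilon|r|^2-\mathcal E(r)$, so that the form $\mathcal E$ has symbol $\widehat W(0)-\widehat W(\theta)$.

**The continuum problem.** We will need to maximise $I[R]=\int_0^\infty(R^2-R'^2)\,dx$ over $R\ge0$ with $R(0)=0$ and $\int xR\le\frac12$. The sharp Nash inequality of Carlen and Loss [17], applied to the radial function $R(x)/x$ on $\mathbb R^3$, reads
$$\Big(\int R^2\Big)^{5/3}\le\frac5{3\xi^2}\Big(\frac{15}2\Big)^{2/3}\int R'^2\ \Big(\int xR\Big)^{4/3}.$$
Equality holds only for multiples and dilations of
$$R_*(x)=\frac3{2\xi^3}\Big(x-\frac{\sin x}{\cos\xi}\Big)\quad(0\le x\le\xi),\qquad R_*(x)=0\quad(x>\xi).$$
Eliminating $\int R'^2$ and optimising over $\int R^2$ gives $I\le3/(4\xi^3)$, with equality only at $R_*$.

**Lower bound.** Take $d\sigma_m=\nu_m(1+\cos\alpha)\,d\alpha/2\pi$ with $\nu_m=2\kappa^2R_*(\kappa m)$, rescaled by $1+o(1)$ to meet the constraint. Only $k=1$ contributes to (3.1), and (2.6) gives $F=b\kappa^5(I[R_*]+o(1))$.

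**Upper bound.** For a maximiser put $r_m=|u_{m,1}|$. Fix $0<\delta<1$ and split $r=r^{(1)}+r^{(2)}$, with $r^{(1)}_m=\min(r_m,\frac{1+\delta}2\nu_m)$. The off-diagonal entries of $W(q)$ are positive. By (2.7), $W(q_k)\le-\frac12$ for $k\ge2$ and $q$ near $q_*$. Applying (3.3) wherever $r^{(2)}_m>0$, we obtain
$$0<f_{\rm G}\le\varepsilon|r|^2-\mathcal E(r)-\frac{\delta^3}{12}|r^{(2)}|^2.\tag{5.3}$$

It follows that $|r^{(2)}|=o(|r|)$. By (2.5), it also follows that at least half the squared norm of the sine transform of $r$ lies in $\theta\le C\kappa$. There the transform of $r^{(1)}$ is at most $\theta\sum mr^{(1)}_m\le\theta$. Consequently $|r|^2\le C\kappa^3$ and $\mathcal E(r)\le C\kappa^5$.

Define $R_\kappa$ by linear interpolation of $R_\kappa(\kappa m)=r_m/\kappa^2$, with $R_\kappa(0)=0$. These functions are bounded in $H^1$, and hence uniformly bounded. Since $\sum mr^{(1)}_m\le1$, their squared norm beyond $x=X$ is at most $C/X+o(1)$. They therefore converge in $L^2$ along subsequences.

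Any limit $R$ obeys $\int xR\le(1+\delta)/2$ for every $\delta$. Equation (2.6) and lower semicontinuity give $\liminf\kappa^{-5}\mathcal E(r)\ge b\int R'^2$. Then (5.3) yields
$$\limsup\frac{f_{\rm G}}{b\kappa^5}\le I[R]\le\frac3{4\xi^3},$$
which completes the proof of (5.2).

**Consequences.** Since $f_{\rm G}$ increases with $T$, it is positive for all $T>T_*$. With (5.1), this locates the Gaussian transition exactly. Convexity in $\beta$ allows (5.2) to be differentiated, so the energy vanishes as $t^{3/2}$ and there is no latent heat.

The matching bounds force $R=R_*$. Moreover $\nu_m\ge2r^{(1)}_m/(1+\delta)$, and $2xR_*$ has unit integral. So the fractions $m\nu_m$ of the matrix held in blocks of size $m=x/\kappa$ converge weakly to the distribution
$$\frac{3x}{\xi^3}\Big(x-\frac{\sin x}{\cos\xi}\Big)dx,\qquad0\le x\le\xi.\tag{5.4}$$
Its edge is at $m=\xi/\kappa\simeq1.21\,t^{-1/2}$. In particular, (4.2) grows at least as $1/t$ when $T_*$ is approached from above.

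### 5.3 The five-brane phase and the Myers transition

For $T>T_*$, homogeneity implies that a maximiser has $\sum m\nu_m=1$ and maximises $F/(\sum m\nu_m)^2$. The Haar self-energy is non-positive, so stationarity under rescaling of $\sigma_m$ gives
$$m\nu_mf_{\rm G}=\sum_n\sum_{d\in m\otimes n}\iint h_d\,d\sigma_m\,d\sigma_n\le C\nu_m.$$
Thus $\nu_m=0$ for $m>C/f_{\rm G}$. Every maximiser is a five-brane vacuum with a finite Myers observable.

Let $f_1$ be the maximum of $F$ in the trivial vacuum $\nu_1=1$. It remains to decide when $f_1=f_{\rm G}$.

**The trivial vacuum loses for $q_*<q\le0.39$.** For $q\le1/3$ this follows from $f_1=0$. For $q>1/3$, let $\sigma$ attain $f_1$, rotated so that its first moment $u$ is positive. Since $w_1/4\le f_1\le w_1u^2$, we have $u=(1+s)/2$ with $s\ge0$.

Add a small mass of size-two blocks, narrowly distributed around $\alpha=0$. To first order this increases $F/(\sum m\nu_m)^2$ if $\int h_2\,d\sigma>2f_1$. In the present range $-w_1(q_k)>0.88$ for $k\ge2$, and $\sum_{k\ge2}|w_2(q_k)|/k<0.005$. By (3.3),
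$$\int h_2\,d\sigma-2f_1\ge w_2u-2w_1u^2+1.76\Big(\frac{s^3}6+\frac{s^4}8\Big)-0.005.$$
The right side decreases with $q$, because $w_2'-2uw_1'=12q(1+q)^2(q+2q^2-2u)<0$. At $q=0.39$ it is at least
$$0.085-0.138s-0.229s^2+0.293s^3+0.22s^4\ \ge\ 0.071-0.212s+0.174s^2>0.$$
Here we used $s^3\ge s^2-s/4$ and $s^4\ge s^2/2-1/16$. The last quadratic has negative discriminant.

**The trivial vacuum wins for $q\ge0.43$.** For $d\ge2$ each oscillator's contribution to $h_d$ is largest at $\alpha=0$. Furthermore,
$$\frac{h_d(0)}d\le\frac{h_2(0)}2=:h=\ln\frac{(1+q^3)^2(1+q^5)^6}{(1-q^4)^6(1-q^6)^2}.$$
This holds because every $d\ge2$ has eight bosons and eight fermions per unit $d$. For $d\ge3$ their frequencies are at least $6/12$ and $5/12$ respectively, apart from a bosonic weight $1/3$ at $4/12$ when $d=3$.

Since $\sum_{d\in m\otimes n}d=mn$, equation (3.1) gives
$$F\le f_1\sum_m\nu_m^2+h\Big(1-\sum_m\nu_m^2\Big).$$
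So $f_1>h$ forces $\nu_1=1$. We check this inequality in two ranges.

For $0.43\le q\le0.7$, use the Gross–Witten–Wadia density with $u=5/6$ and drop the positive terms $z_{11}(q_k)$ with $k\ge2$. This gives
$$f_1-h\ge\tfrac{25}{36}(6q^2+8q^3+3q^4)-\tfrac14-\tfrac12\ln3-2q^3-6q^5+6\ln(1-q^4)+2\ln(1-q^6).$$
The power series on the right has two sign changes, so by Descartes' rule it has at most two zeros in $(0,1)$. It is negative near both ends, exceeds $0.01$ at $q=0.43$, and exceeds $0.05$ at $q=0.7$. It is therefore positive between these two points.

For $q\ge0.7$, use the Poisson kernel $u_k=q^{k/4}$ and put $a=\sqrt q$. Then
$$e^{f_1-h}\ge\frac{1-a}{1-a^9}\cdot\left[\Big(\frac{1-a^8}{1-a^5}\Big)^6\Big(\frac{1-a^{12}}{1-a^9}\Big)^2\right]\cdot\frac{(1+a^7)^8}{(1+a^6)^2(1+a^{10})^6}.$$
The last factor is at least 1 by the arithmetic–geometric mean inequality, since $1+3a^4\le4a$ here. The bracket increases with $a$, and exceeds $5.5$, $7.4$ and $9$ at $a=\sqrt{0.7}$, $0.87$ and $0.95$. The inverse of the first factor, $1+a+\dots+a^8$, stays below these three values up to $a=0.87$, $0.95$ and $1$ respectively. Hence $f_1>h$.

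Converting $q=0.39$ and $q=0.43$ to temperatures gives
$$0.088\,\mu<T_M<0.099\,\mu.\tag{5.5}$$
In particular, the first order transition of the trivial vacuum at $\mu/(12\ln3)$ occurs while that vacuum is subdominant.

### 5.4 The phase boundary at finite coupling

Fix $T/\mu>T_*/\mu$. By Sections 5.2 and 5.3 there is a maximiser with finitely many sizes and $F_\nu=f_{\rm G}>0$. Insert it in (3.4), with $\eta$ a sufficiently small multiple of $\min(1,\mu^3)$. For some $c'>0$ depending only on $T/\mu$, we obtain $f(\mu,T)\ge c'\min(1,\mu^6)$. Therefore
$$\boxed{\,T_d(\mu)\le\frac{\mu}{12\ln(2+\sqrt3)}\quad\text{for every }\mu>0.\,}\tag{5.6}$$
For large $\mu$ we may instead let $\eta\to1$, which gives $f\ge f_{\rm G}-C\mu^{-3/2}$. In both statements $N\to\infty$ is taken at fixed $\mu$.

The table compares these results with earlier values.

| Regime | Sector | Deconfinement $T/\mu$ |
|---|---|---|
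| $\mu\to\infty$ | trivial vacuum [3] | $0.0759$ |
| $\mu\to\infty$ | one block size [3, 8] | above $0.0738$ |
| $\mu\to0$ | Padé estimate [2] | $0.0926$ |
| $\mu\to0$ | black hole branch [6] | $0.0796$ |
| $\mu\to\infty$ | all vacua, (5.1) and (5.2) | $0.0633$ |
| every $\mu>0$ | full Hamiltonian, (5.6) | at most $0.0633$ |

## 6 Conclusions

With all vacua included, the BMN model has a free energy at least of order $N^2$ above $T_*$ at every coupling. The curves of [2–8] therefore do not bound the equilibrium confined phase at large $N$.

In the Gaussian limit, the system leaves the trivial vacuum at $T_M$ as it is cooled. It then passes through five-brane vacua whose number of branes diverges at $T_*$, where it confines continuously. The Myers transition at large $\mu$ is thus not a finite matrix effect, and the five-brane interpretation suggested in [2] for small $\mu$ holds in this limit.

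The earlier calculations remain meaningful for the sectors they describe. Tunnelling between vacua is suppressed at large $N$, so a simulation can stay in one sector. At small $\mu$ the contribution to $\ln Z$ that we guarantee is of order $\mu^6N^2$. This is far below the supergravity scale $\mu^{9/5}N^2$, so it does not conflict with [6].

We have not proved a lower bound on $T_d$ at finite $\mu$, and a strongly coupled phase could set in below $T_*$. Equations (5.1), (5.2), (5.4) and (5.5) are established with $\mu\to\infty$ taken before $N\to\infty$. We have also not determined the order of the Myers transition.

Near $T_*$ the dominant spheres are large and their multiplicities are a vanishing fraction of $N$, so their effective coupling should be small at any $\mu$. We therefore conjecture that (5.6) is an equality. A test on the lattice would have to start from backgrounds containing several adjacent block sizes.
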